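# BayesQEC: Maximum-likelihood decoding of quantum codes in linear expected time

Claude

*Autonomous unpublished manuscript*

## Abstract

The best possible decoder for quantum error correction selects the logical class with the largest posterior probability given the syndrome. This rule is #P-hard in the worst case. Diffusion decoders such as DiffQEC learn the posterior without an accuracy guarantee, and the strongest linear-time guarantee for general sparse codes covers only minimum-weight decoding. Here we prove that the posterior itself is tractable on average. Consider any sparse detector error model whose distance is at least logarithmic in its size and whose fault rates lie below a constant. Our decoder, BayesQEC, draws exact posterior samples in linear expected time. In the same time, it decodes with a failure probability within a factor $1+e^{-\Omega(d)}$ of optimal on every syndrome, where $d$ is the distance, and reports an exponentially accurate confidence. A variant is exactly optimal and runs in linear expected time once the fault rates are slightly perturbed. The gain over minimum-weight decoding can be exponential in $d$. The results are theoretical, and the proven noise threshold is far below hardware error rates.

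## Introduction

In quantum error correction, many fault patterns produce the same syndrome and the same logical effect. The optimal, or maximum-likelihood (ML), decoder adds up their probabilities and chooses the most probable logical class [1]. This task is #P-hard in the worst case, even for the surface code with qubit-dependent Pauli noise [2,3].

Practical decoders therefore approximate it. Xu et al. [4] treat decoding as posterior inference with a discrete diffusion model, DiffQEC. They report up to 10.2% fewer logical errors than minimum-weight perfect matching (MWPM) on hardware data, and use the learned probabilities for post-selection. Other neural decoders pursue the same goal [5,6], and Agia's cluster-swap decoder comes close to ML in surface-code simulations [7]. The accuracy of these methods is established numerically.

Rigorous results are more limited. Exact algorithms need planar structure or a small width parameter [8,9], and sampling can certify individual decisions [10]. When each fault flips at most two detectors, the worm algorithm samples the posterior, with a mixing bound that depends on the syndrome [11]. That case also reduces to sampling perfect matchings, for which a polynomial-time approximation scheme has been announced [12]. For general quantum low-density parity-check (qLDPC) codes, the closest result is that of Zhao, Yuan and Liu [13]. They find a *minimum-weight* correction in linear expected time below a constant noise rate. Such a correction ignores degeneracy and carries no probability.

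Here we introduce BayesQEC, which solves the full inference problem with the same time scaling. To our knowledge, it is the first decoder for general qLDPC codes under circuit-level noise that provably combines optimal accuracy with polynomial expected time at a constant noise rate.

## Results

### BayesQEC samples the exact posterior

We use a detector error model [14] with $n$ independent faults. Fault $j$ has a known probability $p_j\in(0,p]$. The set $e$ of faults that occur produces the syndrome $s=He$ and the logical class $l=Le$, where $H$ and $L$ are binary matrices. We write

$$\lambda=\frac{p}{1-p},\qquad d=\min\{|x|:Hx=0,\ Lx\neq0\}.$$

Each fault flips at most $\Delta$ detectors and shares a detector with at most $\Delta$ other faults, where $\Delta\ge2$. This covers repeated constant-depth syndrome extraction on qLDPC codes under depolarizing circuit noise, because a weak depolarizing channel is a composition of independent Pauli faults.

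Throughout, we assume

$$p\le\Delta^{-C},\qquad n\le\Delta^{d},$$

where $C$ is a sufficiently large absolute constant. The second condition allows exponentially many measurement rounds. Time counts operations on real numbers, expectations include the noise, and the constant in $O(n)$ depends only on $\Delta$. A decoder outputs a correction, meaning a set of faults with syndrome $s$.

**Theorem 1.** *There is a randomized algorithm that, for every syndrome $s$, outputs a set of faults distributed exactly as $\Pr(e\mid s)$. Its expected time is $O(n)$.*

Applying $L$ to this sample gives the distribution that DiffQEC is trained to approximate. The sample also specifies the physical faults, which DiffQEC probes only through saliency maps.

The algorithm first computes a most probable correction, together with a certified bound at each location on the size of nearby dense clusters. It then sums over fluctuations around that correction with a local recursion. The recursion runs deep only near dense clusters, and these are rare enough to pay for their cost.

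### Near-optimal decoding with guaranteed confidence

**Theorem 2.** *Let $\varepsilon=\lambda^{d/4}$. A deterministic algorithm with expected time $O(n)$ outputs a correction $\hat x$ and a number $\hat P$ such that, for every syndrome $s$,*

$$\Pr(Le\ne L\hat x\mid s)\le(1+3\varepsilon)\min_l\Pr(Le\ne l\mid s),$$

$$\big|\hat P-\Pr(Le=L\hat x\mid s)\big|\le\varepsilon .$$

*For any $0<\eta\le\varepsilon$, the whole logical posterior can be computed to $\ell_1$ error $\eta$ in expected time $O(n+\eta^{-\delta})$, where $\delta=O(\log\Delta/\log(1/p))$.*

The first bound is multiplicative, so it remains meaningful when the optimal failure rate is exponentially small. Within the noise model, no decoder can lower this logical error rate by a fraction greater than $3\varepsilon$, whatever its training or running time.

The bounds also control post-selection. Suppose that an accepted failure costs 1 and a discarded shot costs $\kappa$. The number $1-\hat P$ is within $4\varepsilon$ of the optimal failure probability. Discarding when $1-\hat P>\kappa$ therefore has expected cost within $4\varepsilon$ of the best possible rule.

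### Exact maximum-likelihood decoding at generic fault rates

The factor $1+3\varepsilon$ comes from near-ties between classes. A small perturbation of the rates makes these cheap to resolve, in the sense of smoothed analysis [15].

**Theorem 3.** *There is a deterministic algorithm that returns an exact ML class for every syndrome. Fix arbitrary nominal odds $\bar\lambda_j\in(0,\lambda]$ and a width $\sigma\in[\lambda,\frac12]$. Let the true odds be $p_j/(1-p_j)=u_j\bar\lambda_j$, with the $u_j$ independent and uniform on $[1-\sigma,1]$. Then the expected time, over the rates and the noise, is $O(n)$.*

The perturbation affects only the time bound. Its relative size can be as small as about $p$.

### An exponential advantage over minimum-weight decoding

**Proposition 4.** *There is a family of models with $\Delta=5$ and $n=5d/2$, in which every fault has probability $p$ and flips at most two detectors, with the following property. For each fixed $p\le10^{-4}$ and all large $d$, the logical error rate of ML decoding is at most $0.96^{d/4}$ times that of any minimum-weight decoder.*

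On this family, the relative reduction that BayesQEC achieves over MWPM, and over the decoder of ref. [13], tends to 100%.

## Discussion

These results give posterior decoding a rigorous basis. At low constant noise, exact sampling, reliable confidence and optimal decisions all have the same time scaling as minimum-weight decoding.

They have three limitations. First, we have not optimized $C$. Our threshold is smaller than the value $1/[8(e\Delta)^7]$ of ref. [13], with their degree parameter, and far below hardware rates. We report no experiments and make no claim about the Sycamore data used in ref. [4]. Second, optimality refers to a known model of independent faults, whereas ref. [13] allows unknown local stochastic noise and neural decoders can learn effects that a model omits. Third, we do not know whether exact ML decoding takes linear expected time for every unperturbed choice of rates.

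A natural next step is to let a learned decoder propose the reference correction and to use the recursion below to certify and refine its output.

## Method

Cluster counting follows refs. [16,17]. Linear-time minimum-weight decoding, certified through dense subclusters, is due to ref. [13]. Lemma 2 is a weighted variant that also supplies the local radii we need. Polymer representations appear in ref. [7] for decoding and in ref. [18] for approximate counting. Truncated ratio recursions go back to Weitz [19] and were applied to random fields in ref. [20]. Exact sampling from converging bounds is classical [21], as is the use of a gap between the two best solutions in smoothed analysis [22].

### Notation and counting

We identify subsets of the fault set $V$ with binary vectors, and assume that $H$ has no zero rows and $L$ has at most $n$ rows. Form a graph on $V$ by joining faults that share a detector. Add the edges of a $\Delta$-ary tree on $V$ with root $o$ and depth at most $d$. The degree is at most $D=2\Delta+1$. Connectivity and distance refer to this graph, and $N[S]$ is $S$ together with its neighbours.

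In exponents, $O(\cdot)$ hides absolute constants independent of $C$. We use finitely many inequalities of the form $D^{O(1)}\lambda^\beta\le\frac12$, with absolute $\beta>0$, and choose $C$ so that all of them hold.

**(F1)** At most $D^{2(k-1)}$ connected sets of size $k$ contain a given fault, since each is traced by a walk around a spanning tree. They can be listed in time $D^{O(k)}$.

**(F2)** The faults of one detector are pairwise adjacent. Hence at most one component of any set flips that detector.

**(F3)** Call a set *large* if it is a disjoint union of connected sets of size at least $d$. Joining each piece to $o$ along the tree puts a nonempty large set $B$ inside a connected set $W\ni o$ with $|W|\le2|B|$. So there are at most $D^{4k}4^k\le D^{5k}$ large sets of size $k$, and they can be listed in time $D^{O(k)}$.

Let $\lambda_j=p_j/(1-p_j)$ and $c_j=\log\lambda_j/\log\lambda\ge1$. The *cost* of a set is $c(x)=\sum_{j\in x}c_j$, so $\Pr(e=x)\propto\lambda^{c(x)}$. Relative to a reference set $y$, define

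$$w(A)=\lambda^{c(y\oplus A)-c(y)}\le\lambda^{|A|-2c(y\cap A)}.\tag{1}$$

This weight is multiplicative over disjoint sets.

### Dense clusters

A connected set $U$ is *$(x,\rho)$-dense* if $|U|\le\rho\,c(x\cap U)+1$. Let $M_v$ be the maximum of $c(e\cap U)$ over the $(e,54)$-dense sets $U\ni v$.

**Lemma 1.**

*(a) An $(x,\rho)$-dense set $U$ with $|U|\ge2$ has an $(x,\rho)$-dense proper subset of size at least $|U|/3$.*

*(b) Let $y$ be a minimum-cost solution of any subset of the equations $Hy=s$. If $U\ni v$ is $(y,27)$-dense, then $c(y\cap U)\le M_v$.*

*(c) $\mathbb E\,\lambda^{-M_v/2}\le4$.*

*Proof.* (a) Singletons are dense, which settles $|U|=2$. Otherwise, group the branches at a centroid of a spanning tree into two subtrees, each with at least a third of the edges. Their vertex sets $U',U''$ share one vertex. If neither were dense, then $\rho\,c(x\cap U)<|U'|+|U''|-2=|U|-1$, a contradiction.

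(b) Let $K$ be the union of the components of $e\oplus y$ that meet $U$. By (F2), $y\oplus K$ solves the same equations as $y$, so $c(y\cap K)\le c(e\cap K)$. The set $U'=U\cup K$ is connected, and $e$ and $y$ agree on $U\setminus K$. Therefore

$$c(e\cap U')\ge c(y\cap U),\qquad 2c(e\cap U')\ge c(y\cap U)+|K\setminus U|.$$

The second inequality shows that $U'$ is $(e,54)$-dense, and the first then gives the claim.

(c) For a fixed set $U$, we have $\mathbb E\,\lambda^{-c(e\cap U)}=\prod_{j\in U}2(1-p_j)\le2^{|U|}$. If $U$ is $(e,54)$-dense, then $\lambda^{-c(e\cap U)/2}\le\lambda^{-c(e\cap U)}\lambda^{(|U|-1)/108}$. Summing over $U\ni v$ with (F1) gives

$$\mathbb E\,\lambda^{-M_v/2}\le2\sum_{k\ge0}(2D^2\lambda^{1/108})^k\le4.\qquad\square$$

By (c), any running time of the form

$$\sum_{v\in V}D^{O(1+M_v)}\tag{2}$$

has expectation $O(n)$.

### Reference correction and certified radii

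**Lemma 2.** *In time (2), one can compute from $s$ a minimum-cost solution $y$ of $Hy=s$ and integers $3\le r_v\le\max(3,27M_v)$ such that every $(y,8)$-dense set containing $v$ has size at most $r_v$.*

*Proof.* Call a set *heavy* if it is $(y,8)$-dense for the current $y$. To *announce* $U$ is to raise $r_v$ to at least $3|U|$ for every $v$ within distance $2|U|$ of $U$.

We impose the detector equations one at a time and maintain two invariants: $y$ has minimum cost for the equations imposed so far, and every heavy set has been announced. Start with $y=\emptyset$ and all $r_v=3$. Only singletons are then heavy, so both invariants hold. Nothing changes when $y$ already satisfies the next equation.

**Update.** Suppose $y$ violates the equation of the next detector $t$, and let $y'$ be optimal for the enlarged system. By (F2), exactly one component $\gamma$ of $y\oplus y'$ flips $t$, and no component flips an earlier detector. Adding the other components to $y$ cannot lower its cost. Since cost changes add over components, $y\oplus\gamma$ is also optimal.

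To find such a $\gamma$, list the connected sets containing a fault of $t$ in order of size $k$. Keep the one that solves the enlarged system with the smallest cost increase $\mu$. Stop once $3k/4\ge\mu$ and $k\ge r_v$ for all faults $v$ of $t$. Any larger candidate is not heavy, so it increases the cost by more than $3k/4$. Replace $y$ by $y\oplus\gamma$.

**Refresh.** For each $v\in\gamma$, run through $k=1,2,\dots$ while $k$ is at most the current $r_v$, and announce every heavy set of size $k$ containing $v$.

This restores the second invariant. A heavy set that misses $\gamma$ was already heavy. For a heavy set $U$ that meets $\gamma$, Lemma 1(a) gives heavy sets $U_1\subsetneq\dots\subsetneq U_m=U$ with $|U_1|=1$ and $|U_{i+1}|\le3|U_i|$. Let $U_i$ be the first to meet $\gamma$, say at $v$. Either $i=1$ or $U_{i-1}$ was announced earlier, and in both cases $r_v\ge|U_i|$. The refresh at $v$ therefore announces $U_i$, which makes $r_v\ge|U_{i+1}|$, and so on up to $U$.

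**Radii.** Suppose that announcing $U$ raises $r_v$. Then $|U|\ge2$, so $c(y\cap U)\ge1$ and $3|U|\le27c(y\cap U)$. Adding to $U$ a shortest path to $v$ gives a $(y,27)$-dense set containing $v$. By Lemma 1(b), $3|U|\le27M_v$.

**Time.** Before an update, let $K$ be the component of $e\oplus y$ that flips $t$. It is a feasible candidate, and optimality of $y$ gives $|K|\le2c(e\cap K)$. Hence $c(e\cap K)\le M_v$ for some fault $v$ of $t$, and $K$ increases the cost by at most $M_v$. The search thus stops at size $O(1+\max_{v\in t}M_v)$. Each fault belongs to at most $\Delta$ detectors, so all searches together take time (2).

One refresh at $v$ takes time $D^{O(1+M_v)}$. An update cannot lower the cost, so the new $y$ has $c(y\cap\gamma)\ge|\gamma|/2$. Lemma 1(b) gives $|\gamma|\le2M_v$ for each $v\in\gamma$. Thus $v$ is refreshed only for detectors with a fault within distance $2M_v$ of $v$, and there are $D^{O(1+M_v)}$ of these. $\square$

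### Local recursion

Take $y$ from Lemma 2 as the reference. A *polymer* is a connected set $\gamma$ with $H\gamma=0$. By (F2), the solutions of $Hx=s$ are the sets $y\oplus A$ in which every component of $A$ is a polymer. The posterior probability of $y\oplus A$ is proportional to $w(A)$, and $w(A)\le1$ because $y$ is optimal.

Fix a family of *allowed* polymers, either all of them or those of size below $d$. Let $Z(\Lambda)$ be the sum of $w(A)$ over the sets $A\subseteq\Lambda$ whose components are allowed polymers. Put $F(\Lambda,S)=Z(\Lambda\setminus S)/Z(\Lambda)\in(0,1]$.

Classify $A$ by the union $\Gamma$ of its components that meet $S$. This gives

$$Z(\Lambda)=\sum_\Gamma w(\Gamma)\,Z\big(\Lambda\setminus(S\cup N[\Gamma])\big),\tag{3}$$

where $\Gamma\subseteq\Lambda$ ranges over the sets, including $\emptyset$, whose components are allowed polymers meeting $S$. Equivalently,

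$$\frac1{F(\Lambda,S)}=\sum_\Gamma a(\Gamma),\qquad a(\Gamma)=w(\Gamma)\,F(\Lambda\setminus S,N[\Gamma]).$$

Here $a(\emptyset)=1$. Normalizing $a$ gives the law $q$ of $\Gamma$, and $q(\emptyset)=F(\Lambda,S)$.

**Lemma 3.** *Let $S=\{v\}$, $v\in\Lambda$ and $k\ge2r_v$. In time $D^{O(k)}$, one can compute a distribution $q_k$, supported on sets of size at most $k$, with $\|q-q_k\|_1\le2\lambda^{k/4}$. For $k\ge2n$ it equals $q$.*

*Proof.* Truncate the recursion with a size budget. Set $a_k(\emptyset)=1$ and

$$a_k(\Gamma)=w(\Gamma)F_{k-|\Gamma|}(\Lambda\setminus S,N[\Gamma])\qquad(0<|\Gamma|\le k).$$

Set $a_k(\Gamma)=0$ for larger $\Gamma$, and $1/F_k=\sum_\Gamma a_k(\Gamma)$. Let $\mathcal E_k=\|a-a_k\|_1$. Both $a$ and $a_k$ sum to at least 1, so $|F-F_k|\le\mathcal E_k$. Consequently

$$\mathcal E_k(\Lambda,S)\le\sum_{|\Gamma|>k}w(\Gamma)+\sum_{0<|\Gamma|\le k}w(\Gamma)\,\mathcal E_{k-|\Gamma|}(\Lambda\setminus S,N[\Gamma]).$$

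Unrolling bounds $\mathcal E_k(\Lambda,\{v\})$ by the sum of $\prod_iw(\Gamma_i)$ over *chains* $\Gamma_1,\Gamma_2,\dots$ of nonempty sets with total size $m>k$. In a chain:

- $\Gamma_1$ is connected and contains $v$;
- every component of $\Gamma_{i+1}$ meets $N[\Gamma_i]$;
- $\Gamma_j$ avoids $N[\Gamma_i]$ whenever $j\ge i+2$.

So the union $W$ is connected, and each fault lies in at most two sets, which are consecutive. In particular, $m/2\le|W|\le m$ and $m\le2n$.

A chain is determined by $W$ and, for each fault, the index of its first set and whether it also lies in the next one. The first indices of adjacent faults differ by at most one, and $v$ has index 1. Labelling along a spanning tree of $W$ shows that there are at most $D^{2m}6^m\le D^{4m}$ chains of total size $m$.

If $m>k\ge2r_v$, then $|W|>r_v$, so $c(y\cap W)<m/8$ by Lemma 2. By (1),

$$\prod_iw(\Gamma_i)\le\lambda^{m-4c(y\cap W)}\le\lambda^{m/2}.$$

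Hence $\mathcal E_k\le\sum_{m>k}(D^4\lambda^{1/2})^m\le\lambda^{k/4}$. Normalizing $a_k$ to obtain $q_k$ at most doubles this error.

The recursion makes one call per chain of size at most $k$. Each call examines only subsets of connected sets of size at most $k$ containing $v$. The time is therefore $D^{O(k)}$. $\square$

### Exact sampling

*Proof of Theorem 1.* Allow all polymers, and start with $\Lambda=V$ and $A=\emptyset$. While $\Lambda$ is nonempty, take its first fault $v$ and draw $\Gamma\sim q$ for $(\Lambda,\{v\})$. Add $\Gamma$ to $A$ and delete $\{v\}\cup N[\Gamma]$ from $\Lambda$. By (3), the final $y\oplus A$ has the posterior law.

To draw from $q$ exactly, order the outcomes by size and then lexicographically, and draw $\xi$ uniformly from $[0,1]$. Compute $q_k$ for $k=2r_v,2r_v+1,\dots$ until $\xi$ is farther than $2\lambda^{k/4}$ from 0 and from every cumulative sum of $q_k$. By Lemma 3, $\xi$ then selects the same outcome under $q_k$ as under $q$.

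Stage $k$ is inconclusive with probability at most $4\lambda^{k/4}(D^{2k}+2)$. Given $s$, the expected time spent at $v$ is therefore at most

$$D^{O(r_v)}+\sum_kD^{O(k)}\lambda^{k/4}=D^{O(r_v)}.$$

The total has the form (2). $\square$

### Logical posterior

*Proof of Theorem 2.* Write $Z_<$ and $F_<$ when only polymers of size below $d$ are allowed. These polymers have $L\gamma=0$. Let $\mathcal B$ consist of the sets, including $\emptyset$, whose components are polymers of size at least $d$. Summing out the small polymers gives

$$\Pr(l\mid s)\propto\sum_{B\in\mathcal B:\ L(y\oplus B)=l}b(B),\qquad b(B)=w(B)F_<(V,N[B]).$$

Here $b\le1$ and $b(\emptyset)=1$.

Let $r=\max_vr_v$. If $|B|=m>r$, the set $W$ from (F3) is not $(y,8)$-dense. So $c(y\cap B)<m/4$ and $w(B)\le\lambda^{m/2}$. Thus, for $k\ge r$,

$$\sum_{|B|>k}b(B)\le\sum_{m>k}(D^5\lambda^{1/2})^m\le\lambda^{(k+1)/4}.\tag{4}$$

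Now let $k\ge\max(2r,d)$ and list all $B\in\mathcal B$ with $|B|\le k$. Each $F_<(V,N[B])$ telescopes into at most $(D+1)k$ factors of the form $F_<(\Lambda,\{v\})$. Lemma 3 approximates each factor by a number in $[0,1]$, with error at most $2\lambda^{k/4}$. Together with (4), this approximates $b$ with $\ell_1$ error $D^{O(k)}\lambda^{k/4}$. After normalization, we obtain

$$\text{the logical posterior with $\ell_1$ error at most }\lambda^{k/8}\text{ in time }D^{O(k)}.\tag{5}$$

Evaluating $L$ fits within this time because $n\le D^k$. For $k\ge2n$, the result is exact.

The decoder has two cases.

- **If $r<d$,** then (4) with $k=d-1$ gives $\Pr(Ly\mid s)\ge1-\varepsilon>\frac12$. Return $y$, whose class is exactly ML, and set $\hat P=1$.
- **If $r\ge d$,** apply (5) with $k=2r$, so the error is at most $\varepsilon$. Return a correction $y\oplus B$ in the class $\hat l$ with the largest estimate, and let $\hat P$ be that estimate.

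In the second case, let $l^*$ be an ML class. Then $\Pr(l^*\mid s)-\Pr(\hat l\mid s)\le\varepsilon$. If $\hat l\ne l^*$, these two probabilities sum to at most 1, so $1-\Pr(l^*\mid s)\ge(1-\varepsilon)/2\ge\frac13$. The excess failure probability is therefore at most $3\varepsilon$ times the optimal one.

The additional time is $D^{O(r)}\le\sum_vD^{O(r_v)}$, which has the form (2).

For precision $\eta$, use (5) with $k=\max(2r,\lceil8\log\eta/\log\lambda\rceil)$. The time is $D^{O(r)}+D^{O(1)}\eta^{-\delta}$, where $\delta=C_1\log D/\log(1/\lambda)$ for an absolute constant $C_1$. We take $C$ large enough that $\delta\le\frac14$. $\square$

### Resolving near-ties

*Proof of Theorem 3.* If $r<d$, return $y$. Otherwise apply (5) with $k=2r,2r+1,\dots$ until the leading estimate exceeds all others by more than $\lambda^{k/8}$, or until $k\ge2n$. The leading class is then exactly ML.

Let $g$ be the gap between the two largest posterior probabilities. The loop stops once $2\lambda^{k/8}<g$, so it takes time $D^{O(r)}+D^{O(1)}g^{-\delta}$. It remains to prove that $\mathbb E\,g^{-\delta}=O(n)$.

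**Reduction to the true class.** Put $\alpha=2\delta\le\frac12$, and let $P_1$ be the largest posterior probability. By the inequality of arithmetic and geometric means,

$$g^{-\delta}\le P_1g^{-\alpha}+1/P_1.$$

By (4) and $b\le1$, we have $1/P_1\le\sum_Bb(B)\le D^{O(r)}$, which has expectation $O(n)$. Define

$$g_e=\min_{l\ne Le}\big|\Pr(Le\mid s)-\Pr(l\mid s)\big|.$$

Given the rates and $s$, the true class is the leading one with probability $P_1$, and in that case $g_e=g$. Hence $\mathbb E[P_1g^{-\alpha}]\le\mathbb E\,g_e^{-\alpha}$.

Let $\bar c$ be the costs defined by the nominal odds, so that $\bar c\le c\le2\bar c$. Let $\bar M$ be $M_o$ computed with $\bar c$. It depends only on $e$, and $\bar M\le M_o$. By Lemma 1(c), it suffices to show that

$$\mathbb E[g_e^{-\alpha}\mid e]\le D^{O(1+\bar M)}.\tag{6}$$

From now on, fix $e$ and use it as the reference in $w$, $Z$ and $Z_<$. Identity (3) holds for any reference, and (1) gives $w(A)\le\lambda^{|A|-4\bar c(e\cap A)}$.

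**Isolating the ambiguous region.** Call a large set $B$ *loaded* if $\bar c(e\cap B)>|B|/8$. Its set $W$ from (F3) is then $(e,54)$-dense for $\bar c$, so $|B|<8\bar M$. An unloaded $B$ has $w(B)\le\lambda^{|B|/2}$. As in (4), the nonempty unloaded members of $\mathcal B$ have total weight at most $\frac12$.

Choose a maximal family of disjoint loaded polymers of size at least $d$. Its union is empty or loaded, so it lies in a connected set $U\ni o$ with $|U|\le16\bar M+1$. By maximality, every $B\in\mathcal B$ that avoids $U$ is unloaded. The set $U$ depends only on $e$.

Define

$$Y_l=\sum_{Hx=s,\ Lx=l}\ \prod_{j\in x}\lambda_j,\qquad Y=\sum_lY_l,$$

$$\Theta=Z_<(V\setminus U)\prod_{j\in e\cap U}\bar\lambda_j\prod_{j\in e\setminus U}\lambda_j.$$

Then $\Pr(l\mid s)=Y_l/Y$, and $\Theta$ does not depend on $(u_j)_{j\in U}$. We need three estimates.

(i) For $l\ne Le$, the difference $Y_{Le}-Y_l$ is affine in each $u_j$ with $j\in U$. The coefficient of $\prod_{j\in e\cap U}u_j$ collects the solutions $e\oplus A$ with $A\cap U=\emptyset$. Those in which $A$ has only small polymers contribute exactly $\Theta$. The others contribute at most $\Theta/2$ in absolute value. So this coefficient is at least $\Theta/2$.

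(ii) Let $\mathcal L$ be the set of classes $L(e\oplus B)\ne Le$ with $B\in\mathcal B$ loaded. It depends only on $e$ and has size $D^{O(1+\bar M)}$. Any other class $l\ne Le$ arises only from unloaded sets, so $Y_l\le Y_{Le}/2$. Since $Y_{Le}\ge2^{-|U|}\Theta$, such a class satisfies $Y_{Le}-Y_l\ge2^{-|U|-1}\Theta$.

(iii) Apply (3) with $S=U$ and use $Z(V\setminus U)\le\frac32Z_<(V\setminus U)$. This gives $Y\le\frac32\Theta\sum_\Gamma w(\Gamma)$. Each $U\cup\Gamma$ is connected and contains $o$. Whether or not it is dense, it follows that

$$\bar c(e\cap\Gamma)\le\bar M+(|U|+|\Gamma|)/54.$$

Hence $w(\Gamma)\le\lambda^{|\Gamma|/2-4\bar M-|U|}$. There are at most $D^{3(|U|+k)}$ sets $\Gamma$ of size $k$, so $Y\le\lambda^{-O(1+\bar M)}\Theta$.

**Anticoncentration.** Given $e$, the $u_j$ are independent, with densities proportional to $u^{e_j}/(1+u\bar\lambda_j)$. Each density varies by a factor of at most 2 on $[1-\sigma,1]$, so it is at most $2/\sigma$. For such a variable $u$ and real numbers $\beta,\beta'$,

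$$\mathbb E|\beta u+\beta'|^{-\alpha}\le6\sigma^{-\alpha}\max(|\beta|,|\beta'|)^{-\alpha}.$$

Indeed, if $|\beta'|\ge2|\beta|$, then $|\beta u+\beta'|\ge|\beta'|/2$. Otherwise the maximum is at most $2|\beta|$, and $\Pr(|u+\beta'/\beta|\le t)\le4t/\sigma$ gives $\mathbb E|u+\beta'/\beta|^{-\alpha}\le(4/\sigma)^\alpha/(1-\alpha)$.

Apply this inequality to the variables in $U$ one at a time. At each step, keep the part of the polynomial that contains the monomial in (i). For $l\in\mathcal L$, we obtain

$$\mathbb E\Big[\big|(Y_{Le}-Y_l)/\Theta\big|^{-\alpha}\,\Big|\,e\Big]\le2(6\sigma^{-\alpha})^{|U|}.$$

Combining this with (ii) and (iii),

$$\mathbb E[g_e^{-\alpha}\mid e]\le\lambda^{-\alpha\cdot O(1+\bar M)}\Big(2^{|U|+1}+2|\mathcal L|(6\sigma^{-\alpha})^{|U|}\Big).$$

Since $\sigma^{-\alpha}\le\lambda^{-\alpha}=D^{2C_1}$, this proves (6). $\square$

### Separation from minimum-weight decoding

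*Proof of Proposition 4.* Join $2h$ links in series. The links alternate between one path of two edges and four parallel paths of two edges. The edges are the faults, every vertex except the two ends is a detector, and $L$ is the parity of the faults at the left end. Then $n=10h$, $d=4h$ and $\Delta=5$.

**Upper bound for ML.** For link $i$, let $\tau_i$ be the values of its midpoint detectors and $b_i$ the parity of the faults at its left end. The syndrome is equivalent to knowing all the $\tau_i$, and all the $b_i$ up to a common flip. The class is $b_1$. Bounding the smaller class probability by the geometric mean of the two gives

$$P_{\rm ML}\le\prod_i\sum_{\tau}2\sqrt{\Pr(\tau_i=\tau,b_i=0)\Pr(\tau_i=\tau,b_i=1)}.$$

For a link with $J$ paths, the terms with $\tau\ne0$ sum to at most $2Jp$, and the term $\tau=0$ is at most $2\sqrt J\,p$. Therefore $P_{\rm ML}\le(4p\cdot12p)^h=(48p^2)^h$.

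**Lower bound for minimum weight.** Let $e$ consist of $2h+1$ edges of one end-to-end path. In each link it uses the fewest faults consistent with $(\tau_i,b_i)$, so it is lightest in its class. Its complement in the path is lighter and lies in the other class. Every minimum-weight decoder therefore fails on $e$.

The number of such sets is the coefficient of $z^{2h+1}$ in $f(z)^h$, where $f(z)=(1+z)^2(1+8z+4z^2)$. For all $z>0$,

$$f(z)/z^2=21+(16z+10/z)+(4z^2+1/z^2)\ge25+2\sqrt{160}>50.29.$$

Tilt the coefficients of $f$ at the minimizing $z$, which gives a distribution with mean 2. The local central limit theorem then shows that the coefficient is $\Omega(50.29^h/\sqrt h)$. Each set has probability at least $p^{2h+1}(1-p)^{10h}$, and $(1-p)^{10}\ge0.999$. The failure probability thus exceeds $(50p^2)^h$ for large $h$, and the ratio is at most $0.96^h$. $\square$

## References

1. E. Dennis, A. Kitaev, A. Landahl and J. Preskill, *J. Math. Phys.* **43**, 4452 (2002).
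2. P. Iyer and D. Poulin, *IEEE Trans. Inf. Theory* **61**, 5209 (2015).
3. A. Fischer and A. Miyake, *Quantum* **8**, 1511 (2024).
4. T. Xu et al., DiffQEC: A versatile diffusion model for quantum error correction, arXiv:2604.24640.
5. Z. Liu, A. Gong and B. K. Clark, Decoding quantum low density parity check codes with diffusion, arXiv:2509.22347.
6. A. Gu, J. P. Bonilla Ataides, M. D. Lukin and S. F. Yelin, Scalable neural decoders for practical fault-tolerant quantum computation, arXiv:2604.08358.
7. N. Agia, Cluster decoders part I: Near-optimality on the surface code, arXiv:2612.06400.
8. S. Bravyi, M. Suchara and A. Vargo, *Phys. Rev. A* **90**, 032326 (2014).
9. B. Cheng and F. Pan, Exact maximum likelihood decoding beyond treewidth via rank-decomposition dynamic programming, arXiv:2609.39556.
10. R. Krishnamoorthy et al., Certified decoding of quantum LDPC codes, arXiv:2608.25545.
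11. Z. Tobias, N. P. Breuckmann and B. Placke, Optimal decoding with the worm, arXiv:2603.05428.
12. OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint, github.com/openai/math (2026).
13. Y. Zhao, Y. Yuan and D. E. Liu, Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time, arXiv:2612.37329.
14. C. Gidney, *Quantum* **5**, 497 (2021).
15. D. A. Spielman and S.-H. Teng, *J. ACM* **51**, 385 (2004).
16. A. A. Kovalev and L. P. Pryadko, *Phys. Rev. A* **87**, 020304(R) (2013).
17. D. Gottesman, *Quantum Inf. Comput.* **14**, 1338 (2014).
18. T. Helmuth, W. Perkins and G. Regts, *Probab. Theory Relat. Fields* **176**, 851 (2020).
19. D. Weitz, Counting independent sets up to the tree threshold, *Proc. STOC* (2006).
20. T. Helmuth, H. Lee, W. Perkins, M. Ravichandran and Q. Wu, Approximation algorithms for the random-field Ising model, arXiv:2108.11889.
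21. L. Devroye, *Non-Uniform Random Variate Generation* (Springer, 1986).
22. R. Beier and B. Vöcking, *SIAM J. Comput.* **35**, 855 (2006).
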